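\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\begin{document}

\title{Why is one stabilization not enough for $h$-cobordant manifolds?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jahren and Kwasik proved that $h$-cobordant manifolds with finite fundamental group can remain non-homeomorphic after connected sum with a product of two spheres. We give an elementary proof, using Reidemeister torsion and one explicit $2\times2$ matrix. It works in every odd dimension $\geqslant5$.
\end{abstract}

\maketitle

\section{Introduction}

The ends of an $h$-cobordism with nonzero Whitehead torsion need not be homeomorphic. One way to measure their difference is to count how many copies of $S^p\times S^{n-p}$ must be added to both before it disappears. Hatcher and Lawson \cite{HL} gave an upper bound.\medskip

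\noindent{\bf Stability criterion.} {\em Let $n\geqslant5$ and $2\leqslant p\leqslant n-2$. If two closed $n$-manifolds are joined by an $h$-cobordism whose torsion is the class of a $d\times d$ matrix, then their connected sums with $d$ copies of $S^p\times S^{n-p}$ are homeomorphic.}\medskip

For finite fundamental groups, $d=2$ always suffices. Jahren and Kwasik \cite[Theorem 1.1]{JK} showed that one copy does not, with examples in all dimensions $4k+3\geqslant7$. We prove their theorem in the following stronger form.

\begin{thm}\label{thm:main}
Let $n\geqslant5$ be odd. There are closed, smooth, $h$-cobordant $n$-manifolds $M$ and $N$ with finite fundamental group such that, for every $p$ with $2\leqslant p\leqslant n-2$, the manifolds
$$M\#(S^p\times S^{n-p})\quad\text{and}\quad N\#(S^p\times S^{n-p})$$
are not simple homotopy equivalent. In particular, they are not homeomorphic.
\end{thm}

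The proof in \cite{JK} first turns a homeomorphism between the connected sums into an $h$-cobordism whose torsion is a unit of the group ring. It then invokes two substantial theorems. One, due to Magurn, Oliver and Vaserstein \cite{MOV}, \cite[Theorem 10.8]{O}, says that certain quaternion groups have Whitehead classes not represented by units. The other, due to Kwasik and Schultz \cite{KS}, says that an $h$-cobordism from a linear spherical space form to itself has trivial torsion.

We use none of these three steps. In Section \ref{sec:matrix} we write down a matrix over the quaternion group of order $364$, and check by a congruence modulo $13$ that no single element of the group ring has the same determinants. In Section \ref{sec:main} we show that a homeomorphism between the connected sums would produce such an element, through its effect on one homology group. Apart from the classical properties of torsion recalled in Section \ref{sec:general}, we need only basic facts about cyclotomic integers.

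Several ideas are borrowed. That one stabilization leaves room for only a $1\times1$ matrix is the insight of \cite{JK}. The use of quaternion groups, and of the scarcity of units in definite quaternion orders, comes from \cite{MOV}. Multiplying a three-dimensional space form by an even-dimensional sphere and comparing Reidemeister torsions is Milnor's method \cite{M61}, \cite[\S12]{M}.

The formulas of Section \ref{sec:general} also give a short proof of a second theorem of Jahren and Kwasik \cite[Theorem 1.2]{JK}. We include it in Section \ref{sec:inf}; it is not needed for Theorem \ref{thm:main}.

\begin{thm}\label{thm:inf}
Let $n\geqslant5$ be odd, and let $G$ be a finite group with infinite Whitehead group. Then some $h$-cobordism class of closed $n$-manifolds with fundamental group $G$ contains infinitely many homeomorphism types.
\end{thm}

\section{General remarks on $R$-torsion}\label{sec:general}

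Manifolds will be smooth, compact, connected and oriented. Let $G$ be a finite group and $\rho:G\to U(d)$ a representation, acting on the right on the space $V=\C^d$ of row vectors. For a square matrix $A$ over $\Z G$, and in particular for an element of $\Z G$, put
$$D_\rho(A)=|\det\rho(A)|.$$

Let $X$ be a finite connected complex, with an identification of $G$ with the deck group of the universal cover $\widetilde X$. The complex $V\otimes_{\Z G}C_*(\widetilde X)$ has bases $c_i$ given by the standard basis of $V$ and lifts of the cells. Since $G$ is finite, $V$ is flat over $\Z G$, so the homology of this complex is
$$H_*(X;\rho)=V\otimes_{\Z G}H_*(\widetilde X).$$
Given bases $h_i$ of these groups, choose bases $b_i$ of the $i$-boundaries. Then $b_i$, together with lifts of $h_i$ and $b_{i-1}$, is a basis of the $i$-chains. Let $[b_ih_ib_{i-1}/c_i]$ be the matrix expressing it in terms of $c_i$. The {\em $R$-torsion} is the positive number
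$$\Delta_\rho(X,h)=\prod_i\bigl|\det[b_ih_ib_{i-1}/c_i]\bigr|^{(-1)^i}.$$
If $H_*(X;\rho)=0$, we call $X$ {\em $\rho$-acyclic} and omit $h$. The definition for pairs is the same, and for manifolds one may use handles in place of cells \cite[\S\S3, 8, 9]{M}. We need two standard properties.\smallskip

{\em Invariance.} Suppose $f:X\to X'$ is a simple homotopy equivalence with a $G$-equivariant lift. Then $\Delta_\rho(X,h)=\Delta_\rho(X',f_*h)$, by \cite[Theorem 3.2]{M} applied to the mapping cylinder. So if $f_i$ is the matrix of $f_*$ on $H_i(-;\rho)$ with respect to bases $h_i$ and $h_i'$, then
\begin{equation}\label{eq:inv}
\Delta_\rho(X,h)=\Delta_\rho(X',h')\prod_i|\det f_i|^{(-1)^i}.
\end{equation}
Every homeomorphism of finite complexes is a simple homotopy equivalence \cite{C}.\smallskip

{\em Effect of an $h$-cobordism.} Let $M$ be closed, $\rho$-acyclic and of odd dimension $\geqslant5$. Every invertible matrix $A$ over $\Z G$ represents the torsion of a smooth $h$-cobordism $(W;M,N)$ \cite[Theorem 11.1]{M}. Then $\Delta_\rho(W,M)=D_\rho(A)$, and $\Delta_\rho(W,N)=D_\rho(A)^{-1}$ by duality \cite[\S10]{M}. Computing $\Delta_\rho(W)$ from each end gives
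\begin{equation}\label{eq:hcob}
\Delta_\rho(N)=\Delta_\rho(M)\,D_\rho(A)^2,
\end{equation}
where the fundamental groups are identified through $W$.

\section{A matrix over a quaternion group}\label{sec:matrix}

Put $\xi=e^{\pi i/91}$ and $\omega=\xi^{13}=e^{\pi i/7}$. Let
$$G=\langle x,y\mid x^{182}=1,\ y^2=x^{91},\ yxy^{-1}=x^{-1}\rangle$$
be the group of unit quaternions generated by $x=\xi$ and $y=\mathbf j$. Each element of $\Z G$ is uniquely $a+by$ with $a,b\in\Z\langle x\rangle$. For $\zeta\in\{\xi,\omega\}$, write $a(\zeta)$ for the value of $a$ at $x=\zeta$. As $\zeta^{91}=-1$, the unitary representation induced from the character $x\mapsto\zeta$ and its determinant are
$$\rho_\zeta(a+by)=\begin{pmatrix}a(\zeta)&b(\zeta)\\-\overline{b(\zeta)}&\overline{a(\zeta)}\end{pmatrix},
\qquad D_\zeta(a+by)=|a(\zeta)|^2+|b(\zeta)|^2.$$
Here and below the subscript $\zeta$ stands for $\rho_\zeta$.

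\begin{lm}\label{lm:matrix}
There is a matrix $A\in GL_2(\Z G)$ such that no $v\in\Z G$ satisfies both $D_\xi(v)=D_\xi(A)$ and $D_\omega(v)=D_\omega(A)$.
\end{lm}

\begin{proof}
All congruences are modulo $13$. We start from a unit that is a square root of $1$ modulo $13$. Let $t=x^{26}$, an element of order $7$. Then $\varepsilon=t-1+t^{-1}$ is a central unit of $\Z G$, with inverse $1+t+t^{-1}-t^3-t^{-3}$. Put
\begin{equation}\label{eq:eta}
\eta=\varepsilon^6=141-125(t+t^{-1})+84(t^2+t^{-2})-29(t^3+t^{-3}).
\end{equation}
Since $\varepsilon^{13}\equiv t^{13}-1+t^{-13}=\varepsilon$, we have $\eta^2\equiv1$.\smallskip

{\em Construction of $A$.} The element
$$w=(1+\eta)+(1-\eta)(t-t^{-1})$$
satisfies $ywy^{-1}=(1+\eta)-(1-\eta)(t-t^{-1})\equiv\eta w$. It is invertible in the ring $\Z\langle t\rangle/13$. Indeed, in any residue field either $\eta=1$ and $w=2$, or $\eta=-1$, in which case $t$ has order $7$ and $w=2(t-t^{-1})\ne0$. Choose $w'\in\Z\langle t\rangle$ with $ww'\equiv1$. As in Whitehead's lemma, the matrix
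$$B=\begin{pmatrix}w(2-ww')&ww'-1\\1-ww'&w'\end{pmatrix}\equiv\diag(w,w')$$
lies in $SL_2(\Z\langle t\rangle)$. With $Y=\diag(y,1)$, put
$$A_0=\diag(\eta,1)\,YBY^{-1}B^{-1}.$$
Then $A_0\equiv\diag(\eta^2,1)\equiv I$. Also $D_\omega(A_0)=|\eta(\omega)|^2$, since commutators have determinant $1$.

Write $A_0=I+13P$ and $A_0^{-1}=I+13P'$. Let $\sigma$ be the sum of the elements of the normal subgroup $\langle x^{14}\rangle$ of order $13$, and define
$$A=I+\sigma P.$$
Because $\sigma$ is central and $\sigma^2=13\sigma$, this matrix is invertible, with inverse $I+\sigma P'$. Finally, $\sigma(\xi)=0$ and $\sigma(\omega)=13$, so
$$D_\xi(A)=1,\qquad D_\omega(A)=|\eta(\omega)|^2.$$

{\em No element has these determinants.} We use the following observation. If $\alpha,\beta\in\Z[\zeta]$ and $|\alpha|^2+|\beta|^2=1$, then each of $\alpha,\beta$ is zero or a power of $\zeta$. To see this, note that complex conjugation commutes with the Galois group, so all conjugates of $\alpha$ and $\beta$ have absolute value at most $1$. By Kronecker's theorem, a nonzero algebraic integer with this property is a root of unity. As $\zeta$ has even order, its powers are all the roots of unity in $\Q(\zeta)$.

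Suppose $v=a+by$ has $D_\xi(v)=1$ and $D_\omega(v)=|\eta(\omega)|^2$. By the first equation, one of $a,b$, call it $c$, has $c(\xi)=\xi^l$ for some $l$. Hence, in $\Z[\xi]$,
$$c(\omega)=c(\xi^{13})\equiv c(\xi)^{13}=\omega^l.$$
In particular $c(\omega)\ne0$. Since $\eta(\omega)$ is a unit, the second equation lets us apply the observation to $a(\omega)/\eta(\omega)$ and $b(\omega)/\eta(\omega)$. Thus $c(\omega)=\omega^m\eta(\omega)$ for some $m$, and
$$\eta(\omega)\equiv\eta(\omega)^7\equiv\omega^{7(l-m)}=\pm1.$$
So $(\eta(\omega)\mp1)/13$ is an algebraic integer in $\Q(\theta)$, where $\theta=t(\omega)$ is a primitive seventh root of unity. Expand $\eta(\omega)\mp1$ in the integral basis $\theta,\dots,\theta^6$, using \eqref{eq:eta} and $1=-\theta-\dots-\theta^6$. The coefficients of $\theta^2$ and $\theta$ differ by $84+125=209$, which is not divisible by $13$. This is a contradiction.
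\end{proof}

\section{Connected sums and proof of Theorem \ref{thm:main}}\label{sec:main}

The next lemma says how much $R$-torsion one stabilization can absorb.

\begin{lm}\label{lm:stab}
Let $M$ and $N$ be closed manifolds of odd dimension $n=p+q$, where $p,q\geqslant2$, and let $\pi_1(N)=G$ be finite. Suppose
$$f:M\#(S^p\times S^q)\to N\#(S^p\times S^q)$$
is a simple homotopy equivalence, and use $f$ to identify $\pi_1(M)$ with $G$. Then there is an element $u\in\Z G$ such that
$$\Delta_\rho(N)=\Delta_\rho(M)\,D_\rho(u)^2$$
for every unitary $\rho$ for which $M$ and $N$ are $\rho$-acyclic.
\end{lm}

\begin{proof}
By symmetry we may take $p$ odd and $q$ even. Call the connected sums $X$ and $X'$. A handle decomposition of $X$ is obtained from one of $M$ by adding a $p$-handle and a $q$-handle. They are attached to a $0$-handle, away from all other handles of index less than $n$. Since $2\leqslant p,q\leqslant n-2$, we get a direct sum of based chain complexes
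$$C_*(\widetilde X)=C_*(\widetilde M)\oplus\Z G\,e_p\oplus\Z G\,e_q,$$
where the cycles $e_p,e_q$ are lifts of the two sphere factors, chosen to meet once positively. Thus $H_i(X;\rho)=V\otimes e_i$ for $i=p,q$, and the other homology groups vanish. For the standard bases $h$ of these two copies of $V$, we have $\Delta_\rho(X,h)=\Delta_\rho(M)$. The same holds for $X'$ and $N$, with cycles $e_p',e_q'$.

Define $u,u'\in\Z G$, independently of $\rho$, by
$$\tilde f_*e_p\in u\,e_p'+H_p(\widetilde N),\qquad \tilde f_*e_q\in u'e_q'+H_q(\widetilde N).$$
Tensoring with $V$ kills $H_*(\widetilde N)$, so $f_p=\rho(u)$ and $f_q=\rho(u')$. Formula \eqref{eq:inv} therefore reads
$$\Delta_\rho(M)=\Delta_\rho(N)\,D_\rho(u)^{-1}D_\rho(u').$$
The sphere $e_p$ meets $e_q$ once and misses its other translates. Hence the intersection pairing $H_p(X;\rho)\times H_q(X;\rho)\to\C$ is the standard Hermitian product on $V$, and likewise for $X'$. A homotopy equivalence preserves this pairing up to sign, so $\rho(u)\rho(u')^*=\pm I$. Thus $D_\rho(u')=D_\rho(u)^{-1}$, and the lemma follows.
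\end{proof}

To prove Theorem \ref{thm:main}, take $G$ and $A$ from Section \ref{sec:matrix}. Let $G$ act on $S^3$ by left multiplication, put
$$M=(S^3/G)\times S^{n-3},$$
and let $N$ be the other end of an $h$-cobordism from $M$ with torsion $[A]$.

We first compute $\Delta_\zeta(M)$, for $\zeta\in\{\xi,\omega\}$ and an arbitrary identification of the deck group with $G$. Left multiplication by $\xi$ is a deck transformation $r$ of order $182$. All elements of $G$ outside $\langle x\rangle$ have order $4$, so $r$ is identified with $x^k$ for some $k>0$ prime to $182$.

Since $\rho_\zeta$ is induced from $\langle x\rangle$, the based chain complex of $S^3/G$ with coefficients $\rho_\zeta$ is that of the lens space $S^3/\langle r\rangle$ with coefficients $r\mapsto\zeta^k$. The standard cell structure of this lens space has one cell in each dimension $0,1,2,3$, with boundary maps
$$r-1,\qquad 1+r+\dots+r^{181},\qquad r-1.$$
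These become $\zeta^k-1$, $0$, $\zeta^k-1$. So $S^3/G$ is $\rho_\zeta$-acyclic, with torsion $|\zeta^k-1|^2$. The chain complex of $M$ is the sum of two copies of that of $S^3/G$, one shifted by the even number $n-3$. Hence $M$ is $\rho_\zeta$-acyclic and
$$\Delta_\zeta(M)=|\zeta^k-1|^4.$$

The original identification has $k=1$, so \eqref{eq:hcob} gives
$$\Delta_\zeta(N)=|\zeta-1|^4D_\zeta(A)^2.$$
Suppose the connected sums in Theorem \ref{thm:main} were simple homotopy equivalent for some $p$. Lemma \ref{lm:stab} would then give $k$ and $u$, both independent of $\zeta$, with
$$\Delta_\zeta(N)=|\zeta^k-1|^4D_\zeta(u)^2.$$
Comparing the two and taking square roots, we obtain
$$D_\zeta(A)=\left|\frac{\zeta^k-1}{\zeta-1}\right|^2D_\zeta(u)
=D_\zeta\bigl((1+x+\dots+x^{k-1})\,u\bigr)$$
for both $\zeta=\xi$ and $\zeta=\omega$. This contradicts Lemma \ref{lm:matrix}.\qed

\section{Proof of Theorem \ref{thm:inf}}\label{sec:inf}

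As in \cite[\S12]{M} and \cite[\S5]{JK}, we count values of the $R$-torsion. This requires an acyclic manifold, which \cite{JK} obtains from surgery results of Pardon and Weinberger. Here we take the boundary of a handlebody.

By a theorem of Bass \cite{B} (see also \cite[\S\S6, 8]{M}), the Whitehead group of a finite group is finitely generated, and a class $[A]$ has finite order if $D_\rho(A)=1$ for all unitary $\rho$. So we can choose an invertible matrix $A$ over $\Z G$ and an irreducible $\rho$ with $D_\rho(A)\ne1$. The representation $\rho$ is nontrivial, since invertible integer matrices have determinant $\pm1$. It therefore factors through the semisimple ring $R=\Q G/(\sum_{g\in G}g)$.

Let $T_0\subset\R^{n+1}$ be a smooth regular neighborhood of a finite $2$-complex $K$ with fundamental group $G$. The free complex $R\otimes_{\Z G}C_*(\widetilde K)$ has just one possibly nonzero homology group, $R\otimes_{\Z G}\pi_2(K)$ in degree $2$. This module is stably free, hence free because $R$ is semisimple. Clearing denominators, choose a basis that comes from $\pi_2(K)$.

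Since $n\geqslant5$, general position lets us represent this basis by disjoint embedded $2$-spheres in $\partial T_0$. Their normal bundles are stably trivial and have rank $n-2\geqslant3$, so they are trivial. Attach $3$-handles along these spheres. The resulting manifold $T$ has no homology with coefficients in $R$, so it is $\rho$-acyclic. By duality, so are $(T,\partial T)$ and hence $M=\partial T$. As $T$ is built from $M$ by handles of index at least $n-2\geqslant3$, the manifold $M$ is connected with fundamental group $G$.

Let $N_k$ be the other end of an $h$-cobordism from $M$ with torsion $[A^k]$. By \eqref{eq:hcob}, the numbers $\Delta_\rho(N_k)=\Delta_\rho(M)D_\rho(A)^{2k}$ are all different. By \eqref{eq:inv}, one homeomorphism type accounts for only finitely many of them, at most one for each identification of its fundamental group with $G$. So the $N_k$ represent infinitely many homeomorphism types.\qed

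\end{document}
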